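\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand\A{{\cal A}}
\newcommand\B{{\cal B}}
\newcommand\K{{\cal K}}
\newcommand\cS{{\cal S}}
\newcommand\cQ{{\cal Q}}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\qed{\hbox{}\hfill $\Box$\medskip}
\newcommand\pf{{\noindent\bf Proof.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The independent domination number of the graph defined by two levels of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G_{k,\ell}$ be the inclusion graph between the $k$-element and the $\ell$-element subsets of an $n$-element set. Its independent dominating sets are the maximal antichains in these two levels. Balogh, Katona, Linz and Tuza found the asymptotic value of the domination number of $G_{k,2}$, but the independent domination number was known only for $k=3$. We prove that $i(G_{k,2})={k+1\over 2(k-1)^2}n^2+o(n^2)$ for every $k\ge 4$. This disproves a conjecture of Kalinowski, Leck and Roberts for every such $k$. For arbitrary $\ell$ we show that the domination number and the independent domination number are both equal to the Tur\'an number plus the covering number, up to a factor that tends to $1$ as $k\to\infty$, uniformly in $\ell$.
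\end{abstract}

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$, and let $n>k>\ell\ge 2$. The vertices of the bipartite graph $G_{k,\ell}$ are the members of ${[n]\choose k}\cup{[n]\choose \ell}$, and two of them are adjacent when one contains the other. A set of vertices is {\it dominating} if every other vertex has a neighbour in it. The smallest size of such a set is the {\it domination number} $\gamma$, and the smallest size of an independent one is the {\it independent domination number} $i$. Thus $i(G_{k,\ell})$ is the minimum size of a maximal antichain in the two levels.

Badakhshian, Katona and Tuza \cite{BKT} conjectured the asymptotic value of $\gamma(G_{k,2})$, and Balogh, Katona, Linz and Tuza confirmed it.

\begin{thm}\label{bklt} {\rm \cite{BKLT}} If\/ $k\ge 3$ is fixed, then\/ $\gamma(G_{k,2})={k+3\over 2(k-1)(k+1)}n^2+o(n^2)$.
\end{thm}

The problem for antichains is older, and less was known about it. Gr\"uttm\"uller, Hartmann, Kalinowski, Leck and Roberts \cite{GHKLR} proved that $i(G_{3,2})={n\choose 2}-\lfloor (n+1)^2/8\rfloor$, which is also the value of $\gamma(G_{3,2})$, see \cite{KL}. More generally, for a finite set $K$ of integers with smallest element $2$, let $s(n,K)$ be the minimum size of a family that is maximal among the antichains on $[n]$ whose members have sizes in $K$. In particular $s(n,\{2,k\})=i(G_{k,2})$. Kalinowski, Leck and Roberts proved the formula below for $3\in K$, proved the upper bound in it for all $K$, and conjectured that it always holds.

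\begin{conj}\label{klr} {\rm \cite{KLR}} If\/ $p\ge 3$ is the largest element of\/ $K$, then
$$s(n,K)=\left({1\over 4}+{1\over 4\lfloor p^2/4\rfloor}\right)n^2+o(n^2).$$
\end{conj}

For $K=\{2,4\}$ they showed that the coefficient of $n^2$ lies between $0.2675$ and the conjectured $5/16$. Our first theorem shows that it is $5/18$, and gives the answer for every $k$.

\begin{thm}\label{main} For every fixed\/ $k\ge 4$ there is a\/ $c>0$ such that
$$i(G_{k,2})={k+1\over 2(k-1)^2}\,n^2+O(n^{2-c}).$$
The same formula holds for\/ $s(n,K)$ whenever the two smallest elements of\/ $K$ are\/ $2$ and\/ $k\ge 5$.
\end{thm}

So Conjecture~\ref{klr} fails in all these cases. The conjectured coefficient always exceeds $1/4$, while the true one tends to $0$ as $k$ grows. The optimal antichains come from nearly complete $(k-1)$-partite graphs which contain $\Theta(n^{k-1})$ copies of $K_{k-1}$, of which only $O(n^2)$ extend to a $K_k$, although every edge lies in a $K_k$.

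For larger $\ell$ the problem involves the hypergraph Tur\'an problem. A {\it Tur\'an system} is a family $E\subset{[n]\choose \ell}$ such that every $k$-subset of $[n]$ contains a member of $E$. Let $\alpha_{k,\ell}$ be the limit of the minimum of $|E|/{n\choose \ell}$ as $n\to\infty$. Its value is unknown for all $\ell\ge 3$. Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{GKLPPP} bounded $i(G_{\ell+1,\ell})$ from below in terms of $\alpha_{\ell+1,\ell}$ and gave a construction, which Kalinowski and Leck \cite{KL} improved. Our second theorem concerns all pairs of levels. It says that for large $k$ the antichain condition costs asymptotically nothing.

\begin{thm}\label{general} For every\/ $\varepsilon>0$ there is a\/ $k_0$ such that, for all\/ $k\ge k_0$, all\/ $2\le \ell<k$ and all\/ $n\ge n_0(k,\varepsilon)$,
$$(1-\varepsilon)\left(\alpha_{k,\ell}+{1\over{k\choose \ell}}\right){n\choose \ell}\le\gamma(G_{k,\ell})\le i(G_{k,\ell})\le(1+\varepsilon)\left(\alpha_{k,\ell}+{1\over{k\choose \ell}}\right){n\choose \ell}.$$
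\end{thm}

The first inequality follows from \cite{BKLT}; the last one is new. We do not settle the conjecture of \cite{BKLT} on the precise asymptotic value of $\gamma(G_{k,\ell})$ for a fixed pair $k>\ell\ge 3$.

The upper bound in Theorem~\ref{main} is proved in Section 2 and the lower bound in Section 3. Neither uses the removal lemma. Theorem~\ref{general} is proved in Section 4, and Section 5 collects some remarks.

\section{The upper bound}

For an $\ell$-uniform hypergraph $F$ on $[n]$, let $\K(F)$ be the family of its $k$-vertex cliques, and let $\sigma(F)$ be the family of $\ell$-sets contained in one of them. The members of $\K(F)$, together with the $\ell$-sets outside $\sigma(F)$, form an independent dominating set of $G_{k,\ell}$. Indeed, a $k$-set that is not a clique contains a non-edge, and no non-edge belongs to $\sigma(F)$. Therefore
$$i(G_{k,\ell})\le {n\choose \ell}-|\sigma(F)|+|\K(F)|.\eqno(1)$$
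Every set with more than $k$ elements contains a member of this antichain. Hence $s(n,K)\le i(G_{k,2})$ if the two smallest elements of $K$ are $2$ and $k$, and it is enough to bound $i(G_{k,2})$.

Put $r=k-1\ge 3$. We shall decompose a complete $r$-partite graph into copies of $K_r$, delete a few edges, and add $o(n)$ vertices which extend almost all of the chosen copies to a $K_k$, but extend no other copy. The use of a small additional class, and the geometric argument in the next lemma, are due to Fox and Loh \cite{FL} and to Alon, Moitra and Sudakov \cite{AMS}; see also \cite{AS}. Their work concerns triangles and induced matchings. To pass to larger cliques we need a version that respects linear equations.

\begin{lem}\label{matchings} Let\/ $0<\varepsilon<1$ and let\/ $q\ge 4^{2/\varepsilon}$ be a prime. There is a\/ $c_0>0$ with the following property. For every\/ $d$, writing\/ $\Gamma=\Fq^d$, there are a set\/ $P\subset\Gamma^2$ with\/ $|P|\ge(1-2|\Gamma|^{-c_0})|\Gamma|^2$ and a colouring\/ $\chi$ of\/ $P$ with at most\/ $|\Gamma|^{\varepsilon}$ colours such that
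$$(u,v),(u',v'),(u,v')\in P,\qquad \chi(u,v)=\chi(u',v'),\qquad u-v=u'-v'$$
together imply\/ $(u,v)=(u',v')$.
\end{lem}

\pf Let $\bar u$ and $\tilde v$ be the vectors in $\{0,\ldots,q-1\}^d$ that represent $u$ and $-v$. Let $\mu$ be the average over $\Gamma^2$ of the squared Euclidean distance $\|\bar u-\tilde v\|^2$, and let $P$ consist of the pairs for which this quantity differs from $\mu$ by at most $\varepsilon d/4$. By Hoeffding's inequality the proportion of pairs outside $P$ is at most $2\exp(-\varepsilon^2d/(8q^4))$, as required.

A Hamming ball of radius $\varepsilon d/2$ in $\Gamma$ has at most $2^dq^{\varepsilon d/2}$ points. So $\Gamma$ has a colouring $\psi$ with at most this many colours in which distinct points of the same colour differ in more than $\varepsilon d/2$ coordinates. Let $\chi(u,v)$ record $\psi(u)$ and the set of coordinates in which $\bar u+\tilde v$ is at least $q$. The number of colours is at most $4^dq^{\varepsilon d/2}\le|\Gamma|^{\varepsilon}$.

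Under the assumptions of the lemma, $\bar u+\tilde v=\bar u'+\tilde v'$ holds over the integers. Hence the sum of $\bar u-\tilde v$ and $\bar u'-\tilde v'$ is $2(\bar u-\tilde v')$, and their difference is $2(\bar u-\bar u')$. The parallelogram law gives
$$\|\bar u-\bar u'\|^2={\|\bar u-\tilde v\|^2+\|\bar u'-\tilde v'\|^2\over 2}-\|\bar u-\tilde v'\|^2\le{\varepsilon d\over 2}.$$
Thus $u$ and $u'$ differ in at most $\varepsilon d/2$ coordinates. Since $\psi(u)=\psi(u')$, we get $u=u'$, and then $v=v'$. \qed

Apply the lemma with $\varepsilon=1/(2r^3)$ and a fixed prime $q$; note that $q>r$. Put $g=|\Gamma|$, and let $N\equiv 1\pmod{r!}$. The values of $d$ and $N$ will be chosen at the end. Take $r$ disjoint classes
$$V_i=\mathbb{Z}_N\times\Gamma^{[r]\setminus\{i\}}\qquad(i\in[r]).$$
The $\Gamma$-coordinates of a vertex $x_i\in V_i$ are denoted by $x_{ij}$, $j\ne i$.

Let $B\subset\Gamma^r$ consist of the vectors $(\beta(1),\ldots,\beta(r))$, where $\beta$ is a polynomial of degree at most $r-3$ with coefficients in $\Gamma$. Then $|B|=g^{r-2}$, and a member of $B$ is determined by any $r-2$ of its entries. For $s,t\in\mathbb{Z}_N$, $a\in\Gamma^r$ and $b\in B$, define the {\it codeword} $(x_1,\ldots,x_r)$ by
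$$x_i=\Big(s+it,\ (a_j+ib_j)_{j\ne i}\Big)\in V_i .$$
Two vertices $x_i,x_{i'}$ of a codeword determine $s$ and $t$. They also determine $b_j$ for all $j\notin\{i,i'\}$, through
$$x_{ij}-x_{i'j}=(i-i')b_j,\eqno(2)$$
and therefore they determine $b$ and $a$. The number of choices of $(s,t,a,b)$ is $N^2g^{2r-2}=|V_i|^2$. Consequently any two vertices from different classes lie in exactly one codeword.

For $i<i'$, join $x_i\in V_i$ to $x_{i'}\in V_{i'}$ if $(x_{ij},x_{i'j})\in P$ for all $j\notin\{i,i'\}$. Call a codeword {\it good} if its vertices are pairwise joined. In a random codeword each pair $(x_{ij},x_{i'j})$ is uniformly distributed on $\Gamma^2$. So the number of good codewords is
$$W=(1-O(g^{-c_0}))\,|V_1|^2.\eqno(3)$$

The {\it label} of a good codeword consists of $s$, $t$, $b$ and the list of all colours $\chi(x_{ij},x_{i'j})$, where $i<i'$ and $j\notin\{i,i'\}$. It does not include $a$. The number of labels is at most
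$$N^2g^{r-2}g^{\varepsilon r^3}=N^2g^{r-3/2}.$$
Add one new vertex for each label, and join it to all vertices of all good codewords with that label. Denote the resulting graph by $F$.

\begin{lem}\label{cliques} The copies of\/ $K_k$ in\/ $F$ are exactly the good codewords, each together with its label.
\end{lem}

\pf These sets are clearly cliques. Conversely, the classes $V_i$ and the set of labels are independent, so a $K_k$ consists of a label $h$ and vertices $y_i\in V_i$, $i\in[r]$. Let $s,t,b$ be the entries of $h$. Each $y_i$ belongs to a good codeword with label $h$, so its first coordinate is $s+it$.

Fix $i<i'$ and $j\notin\{i,i'\}$. Let $x$ and $x'$ be good codewords with label $h$ such that $x_i=y_i$ and $x'_{i'}=y_{i'}$, and put
$$(u,v)=(x_{ij},x_{i'j}),\qquad (u',v')=(x'_{ij},x'_{i'j}).$$
Both pairs have the colour recorded in $h$, and by (2) both have difference $(i-i')b_j$. Moreover $(u,v')=(y_{ij},y_{i'j})\in P$, since $y_i$ and $y_{i'}$ are adjacent. Lemma~\ref{matchings} shows that $(y_{ij},y_{i'j})=(u,v)$. Hence this pair has the colour recorded in $h$, and $y_{ij}-ib_j=y_{i'j}-i'b_j$.

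It follows that $a_j=y_{ij}-ib_j$ does not depend on the choice of $i\ne j$. So $(y_1,\ldots,y_r)$ is the codeword defined by $s,t,a,b$. It is good, and its label is $h$. \qed

Given a large $n$, choose $d$ maximal subject to $g^{r-3/4}\le n$. Then choose $N\equiv 1\pmod{r!}$ maximal subject to $rNg^{r-1}+N^2g^{r-3/2}\le n$. We have $N=\Theta(g^{1/4})$, and so
$$|V_1|=Ng^{r-1}={n\over r}-O(g^{r-1})=(1-O(g^{-1/4})){n\over r}.$$
Add isolated vertices to $F$ until it has $n$ vertices. By Lemma~\ref{cliques} we have $|\K(F)|=W$, and $|\sigma(F)|\ge{r\choose 2}W$ because distinct codewords have no common edge. Now (1) and (3) give, for some $c>0$,
$$i(G_{k,2})\le{n\choose 2}-\left({r\choose 2}-1\right){n^2\over r^2}+O(n^{2-c})={r+2\over 2r^2}\,n^2+O(n^{2-c}).$$
This is the upper bound in Theorem~\ref{main}. \qed

\section{The lower bound}

Suppose that $K=\{2,4\}$, or that the two smallest elements of $K$ are $2$ and $k\ge 5$. We keep the notation $r=k-1$, and implicit constants depend only on $K$. The following standard consequence of the Moon--Moser inequality will be needed.

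\begin{thm}\label{ls} {\rm (see \cite{LS})} A graph with\/ $m$ vertices and\/ $\delta m^2/2$ edges, where\/ $\delta\ge 1-1/r$, contains at least\/ ${m^{r+1}\over (r+1)!}\prod_{j=1}^r(1-j(1-\delta))$ copies of\/ $K_{r+1}$.
\end{thm}

Let $\A$ be a maximal antichain of size $s(n,K)\le{n\choose 2}$. Let $F$ be the graph of the pairs that are not in $\A$, and let $\B$ consist of the members of $\A$ with at least $k$ elements. Each member of $\B$ is a clique of $F$. By maximality, every edge and every $K_k$ of $F$ lies in a member of $\B$. In particular $F$ contains $O(n^2)$ copies of $K_k$. Put
$$L={(r+1)(r-2)\over r^2}=1-{r+2\over r^2}.$$
Since $|\A|={n\choose 2}-e(F)+|\B|$, it suffices to prove that $e(F)-|\B|\le Ln^2/2+O(n^{3/2})$.

As long as there is a vertex whose degree is less than $L$ times the current number of vertices, delete it. Let $F'$ be the remaining graph, and let $m$ be its order. At most $L(n^2-m^2)/2+n$ edges were deleted. So we may assume $m>0$, and it remains to show that
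$$e(F')-|\B|\le{Lm^2\over 2}+O(n^{3/2}).\eqno(4)$$

Let $d(x)\ge L$ be the degree of $x$ in $F'$ divided by $m$. Give each edge of $F'$ the weight
$$w(xy)={2\over(r-1)^2}\left(d(x)+d(y)-{r-1\over r}\right).$$
As $r\ge 3$, we have $2L\ge(r-1)/r$ and $0\le w(xy)\le 1$. Call an edge of $F'$ {\it light} if it lies in at most $\sqrt n$ copies of $K_k$. All but $O(n^{3/2})$ edges of $F'$ are light.

The next lemma rests on the fact that few vertices can have many neighbours in a member of $\B$. For $K=\{2,4\}$ this fact was used in \cite{KLR} to count triangles.

\begin{lem}\label{weight} The light edges inside any\/ $A\in\B$ have total weight at most\/ $1+O(\eta)$, where\/ $\eta=\sqrt n/m$.
\end{lem}

\pf Let $\Lambda$ be the set of these edges. We may assume that it is not empty. Let $U$ be the union of its members, which is a clique of $F'$, and put $j=|U|$. Choose a vertex $z$ of $F'$ uniformly at random. Let $Y$ be the set of its neighbours in $U$, and let $e(Y)$ be the number of edges of $\Lambda$ inside $Y$. An $r$-subset of $U$ containing a light edge has at most $\sqrt n$ common neighbours. Hence, with probability $1-O(\eta)$,
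$$|Y|\le r-1\qquad\mbox{or}\qquad e(Y)=0.\eqno(5)$$
Since $d(x)+d(y)-1\le\PP(x,y\in Y)$, we also have
$${(r-1)^2\over 2}\,w(\Lambda)\le{|\Lambda|\over r}+\EE\, e(Y).\eqno(6)$$

{\it Case 1: $|\Lambda|\le{r\choose 2}$.} By (5), the right side of (6) is at most
$${r-1\over 2}+{r-1\choose 2}+O(\eta)={(r-1)^2\over 2}+O(\eta).$$

{\it Case 2: $|\Lambda|>{r\choose 2}$ and $j=r+1$.} Now $|\Lambda|>r$, so every $r$-subset of $U$ contains a light edge. By (5), $\sum_{x\in U}d(x)=\EE|Y|\le r-1+O(\eta)$. The weights are non-negative, so we can sum over all pairs in $U$ and obtain
$${(r-1)^2\over 2}\,w(\Lambda)\le r\sum_{x\in U}d(x)-{r+1\choose 2}{r-1\over r}\le{(r-1)^2\over 2}+O(\eta).$$

{\it Case 3: $j\ge r+2$.} Here $|A|>k$, so $K\ne\{2,4\}$ and $r\ge 4$. Put $\pi=\PP(e(Y)>0)$. If $e(Y)=0$ then $|Y|\le j-1$. Together with (5) this gives
$$Lj\le\EE|Y|\le j-1-\pi(j-r)+O(\eta),$$
and therefore
$$\pi\le{r+2\over r^2}+{2\over r(j-r)}+O(\eta)\le{2(r+1)\over r^2}+O(\eta).$$
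Using (5) again, $\EE\,e(Y)\le\pi{r-1\choose 2}+O(\eta)\le L(r-1)+O(\eta)$. On the other hand, $r\ge 4$ implies $2L-1\ge 1/r$, so $|\Lambda|/r\le(2L-1)|\Lambda|\le\EE\,e(Y)$. Thus the right side of (6) is at most $2L(r-1)+O(\eta)$. This is enough, because $4L\le r-1$ for $r\ge 4$. \qed

The light edges can be covered by at most $\min(|\B|,m^2)$ members of $\B$. So Lemma~\ref{weight} yields
$$\sum_{xy\in F'}w(xy)\le|\B|+O(n^{3/2}).\eqno(7)$$
Write $e(F')=\delta m^2/2$. By the Cauchy--Schwarz inequality,
$$\sum_{xy\in F'}(d(x)+d(y))=m\sum_x d(x)^2\ge\delta^2m^2.$$
Combining this with (7), we obtain
$$e(F')-|\B|\le f(\delta)\,{m^2\over 2}+O(n^{3/2}),\qquad\mbox{where}\quad f(\delta)=\delta-{2\delta\over(r-1)^2}\left(2\delta-{r-1\over r}\right).$$
The function $f$ is concave. At $\delta=1-1/r$ its value is $L$, and its derivative is $1-{6\over r(r-1)}\in[0,1]$. Hence $f(\delta)m^2\le Lm^2+\xi$, where $\xi=\max(0,\delta-1+1/r)\,m^2$.

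By Theorem~\ref{ls}, $F'$ contains $\Omega(\xi m^{k-2})$ copies of $K_k$. As $\xi\le m^2$ and $k\ge 4$, it follows that $\xi^2\le\xi m^{k-2}=O(n^2)$, that is, $\xi=O(n)$. This proves (4) and completes the proof of Theorem~\ref{main}. \qed

\section{The case $\ell>2$}

Put
$$\iota_{k,\ell}=\limsup_{n\to\infty}{i(G_{k,\ell})\over{n\choose \ell}}.$$
We first reduce the problem of bounding $\iota_{k,\ell}$ to a covering problem with no antichain condition. The role of the labels of Section 2 will be played by sparse families of small sets.

Call a set $S$ {\it admissible} if $1\le|S|\le\ell-3$, or if $|S|=\ell-2$ and $k-\ell\ge 3$. Let $E$ be a Tur\'an system on $[N]$. A {\it block} is a pair $(Q,\cS)$, where $Q$ is a $k$-subset of $[N]$ and $\cS$ is a family of admissible subsets of $Q$, such that every member of $E$ inside $Q$ contains a member of $\cS$. The block {\it covers} those $\ell$-subsets of $Q$ which contain no member of $\cS$.

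\begin{prop}\label{transfer} Let\/ $\cQ$ be a family of blocks with distinct\/ $k$-sets which covers every\/ $\ell$-subset of\/ $[N]$ outside\/ $E$. Then
$$\iota_{k,\ell}\le{|E|+|\cQ|\over{N\choose \ell}}+{\ell^2\over N}.$$
\end{prop}

The proof uses a linear code whose equations are all attached to one small set.

\begin{lem}\label{code} Let\/ $S$ be an admissible subset of a\/ $k$-set\/ $Q$. There is an integer\/ $D_S$ such that, for every large prime\/ $q$, some system of homogeneous linear equations over\/ $\Fq$, in the coordinates of vectors\/ $x_v\in\Fq^{D_S}$ $(v\in Q)$, has the following properties.
\begin{itemize}
\item[{\rm (a)}] Each equation is supported on an\/ $\ell$-set containing\/ $S$.
\item[{\rm (b)}] Some non-trivial equation is supported on\/ $S$.
\item[{\rm (c)}] If\/ $e\in{Q\choose \ell}$ does not contain\/ $S$, then every choice of\/ $(x_v)_{v\in e}$ extends to exactly one solution.
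\end{itemize}
\end{lem}

\pf Put $R=k-\ell$, $t=\ell-|S|$, $h={R+t\choose t}$ and $D_S=Rh+1$. Take $R^2$ equations supported on each of the $h$ sets of size $\ell$ between $S$ and $Q$, and $R$ further equations supported on $S$. This makes $RD_S$ equations. For the moment let all their coefficients be distinct indeterminates.

Let $e$ be as in (c). The set $T=Q\setminus e$ has $R$ elements and meets $S$. We claim that the square matrix of the coefficients of the unknowns belonging to $T$ has non-zero determinant. By Hall's theorem it suffices to check that every non-empty $T'\subset T$ meets the supports of at least $|T'|D_S$ equations.

If $T'$ meets $S$, then it meets every support. Otherwise $j=|T'|$ satisfies $1\le j\le R-1$, and the number of equations in question is $R^2\big(h-{R+t-j\choose t}\big)$. This is a concave function of $j$ which vanishes at $0$. So only $j=R-1$ has to be considered, and the required inequality is
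$$R^2(h-t-1)\ge(R-1)(Rh+1).$$
It holds whenever $h>R(t+1)$. The ratio $h/(t+1)=\prod_{i=2}^R(1+t/i)$ increases with $t$. It exceeds $R$ when $t=2$ and $R\ge 3$, and also when $t=3$ and $R=2$. Since $S$ is admissible and $R\ge 2$, the claim follows.

Multiply these determinants over all $e$, and multiply the result by one coefficient of an equation supported on $S$. We get a non-zero polynomial over $\Fq$ whose degree does not depend on $q$. For large $q$ it is non-zero at some point, and this point gives the coefficients. \qed

{\noindent\bf Proof of Proposition~\ref{transfer}.} In each block $(Q,\cS)$, discard the members of $\cS$ that lie in no member of $E$ inside $Q$. What remains is a block covering at least as much, and $\cS\ne\emptyset$ because $E$ is a Tur\'an system. We refer to a block by its $k$-set.

Let $D$ be a common multiple of all the numbers $|\cS|D_S$, and let $q$ be a large prime. For a block $(Q,\cS)$, split the $D$ coordinates of $\Fq^D$ equally among the sets $S\in\cS$. Split the share of $S$ into groups of size $D_S$, and impose on each group the system given by Lemma~\ref{code} for $S$. The solutions form a subspace of $(\Fq^D)^Q$ of size $q^{\ell D}$, which projects bijectively onto $(\Fq^D)^e$ for every covered set $e$. Let $C_Q$ be a uniformly random translate of this subspace, chosen independently for different blocks.

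Our vertex set is $[N]\times\Fq^D$. A set $X$ of vertices is {\it transversal} if their first coordinates are distinct, and its {\it type} is the set of these coordinates. For a subset $S$ of the type, $X_S$ denotes the corresponding subset of $X$. Regard the elements of $C_Q$ as transversal sets of type $Q$, and call them the {\it codewords of $Q$}. The sets $X_S$, where $X\in C_Q$ and $S\in\cS$, are the {\it markers of $Q$}. Let $F$ consist of the transversal $\ell$-sets $X$ satisfying both conditions below.
\begin{itemize}
\item[(i)] If the type of $X$ is in $E$, then $X$ lies in a codeword of some block.
\item[(ii)] For every block $Q$, if $X$ contains a marker of $Q$, then $X$ lies in a codeword of $Q$.
\end{itemize}

{\it Claim.} Every $k$-vertex clique $Y$ of $F$ is a codeword.

{\it Proof.} Clearly $Y$ is transversal. Its type contains some $f\in E$. For any such $f$, (i) says that $Y_f$ lies in a codeword of some block $(Q,\cS)$, and so $Y_f$ contains a marker of $Q$. Every vertex of $Y$ lies in an $\ell$-subset of $Y$ containing this marker. By (ii), the type of $Y$ is $Q$.

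The blocks have distinct $k$-sets, so every $f$ leads to the same block. Each $S\in\cS$ lies in some such $f$, and hence $Y_S$ is a marker of $Q$ for all $S\in\cS$. By (ii), each $\ell$-subset of $Y$ that contains one of these markers lies in a codeword of $Q$. By (a), $Y$ satisfies all the affine equations that define $C_Q$. This proves the claim.

Consequently $|\K(F)|\le|\cQ|q^{\ell D}$. Conversely, a codeword of $Q$ is a clique of $F$ unless it contains a marker of another block. By (b), a given set is a marker of a given block with probability at most $1/q$. By independence, the expected number of codewords that are not cliques is $O(q^{\ell D-1})$, where the constant does not depend on $q$. Fix translates for which this bound holds. Every transversal $\ell$-set whose type is outside $E$ lies in a codeword, so
$$|\sigma(F)|\ge\left({N\choose \ell}-|E|\right)q^{\ell D}-O(q^{\ell D-1}).$$
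Given $n$, take the largest prime $q$ with $Nq^D\le n$. Then $Nq^D=(1-o(1))n$. Add isolated vertices and apply (1) to get
$$\iota_{k,\ell}\le 1-{\ell!\over N^\ell}\left({N\choose \ell}-|E|-|\cQ|\right)\le{\ell^2\over N}+{|E|+|\cQ|\over{N\choose \ell}}.$$
\qed

Fractional covers are as good as integral ones here, by Kahn's version of the theorem of Frankl and R\"odl \cite{FR}.

\begin{thm}\label{kahn} {\rm \cite{Ka}, see also \cite{KK}} For every\/ $M$ and\/ $\varepsilon>0$ there is a\/ $\delta>0$ such that the following holds. Let\/ $\phi$ be a non-negative weighting of the edges of a hypergraph whose edges have at most\/ $M$ vertices. Suppose that the edges through any vertex have total weight at least\/ $1$, and the edges through any two distinct vertices have total weight at most\/ $\delta$. Then the vertices can be covered by at most\/ $(1+\varepsilon)\sum\phi$ edges.
\end{thm}

\begin{cor}\label{frac} Suppose that for infinitely many\/ $N$ we are given a Tur\'an system\/ $E$ on\/ $[N]$ and a non-negative weighting\/ $\phi$ of its blocks such that
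\begin{itemize}
\item every\/ $\ell$-set outside\/ $E$ is covered with total weight at least\/ $1$, and
\item the blocks with any given\/ $k$-set have total weight\/ $O(N^{\ell-k})$.
\end{itemize}
Then\/ $\iota_{k,\ell}\le\limsup_N\,(|E|+\sum\phi)/{N\choose \ell}$.
\end{cor}

\pf Independently for each $k$-set of positive total weight, keep one of its blocks, chosen with probability proportional to $\phi$, and give it all of this weight. The weight covering a given $\ell$-set outside $E$ becomes a sum of independent variables of size $O(1/N)$, with mean at least $1$. By the Chernoff bound, there is an outcome in which all these sums are at least $1-N^{-1/3}$. Divide the weights by $1-N^{-1/3}$.

Two distinct $\ell$-sets lie together in $O(N^{k-\ell-1})$ sets of size $k$, so they are covered together with weight $O(1/N)$. By Theorem~\ref{kahn}, some $(1+o(1))\sum\phi$ of the kept blocks cover all $\ell$-sets outside $E$. Now apply Proposition~\ref{transfer}. \qed

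We use the corollary twice. The first application is effective when $\ell$ is large, whatever the value of $k$.

\begin{prop}\label{largeell} For all\/ $k>\ell\ge 7$,
$$\iota_{k,\ell}\le\left(1+{3\over \ell-4}\right)\alpha_{k,\ell}+{1\over{k\choose \ell}}.$$
\end{prop}

\pf Let $E$ be a smallest Tur\'an system on $[N]$, and put $\omega=1/{N-\ell\choose k-\ell}$. For each $k$-set $Q$ we define several random blocks. To give a random block a weight means to spread that weight according to its distribution.

For the {\it main block}, choose a uniformly random $(\ell-3)$-subset $S_f$ of each $f\in E$ inside $Q$, and let $\cS$ consist of these sets. Give it weight $\omega$.

For each $f\in E$ inside $Q$ there is also a {\it repair block}, of weight $3\omega/(\ell-4)$. Choose a uniformly random $4$-subset $T_f$ of $f$. From each $f'\in E$ inside $Q$ delete three elements, taking as many as possible from $T_f$, and let $\cS$ consist of the resulting sets $S'$. If $T_f\subset f'$, then $S'\cup T_f=f'$. Otherwise $S'$ is disjoint from $T_f$, and $|S'\cup T_f|=\ell+1$. Hence the repair block covers every $\ell$-set $e\notin E$ with $T_f\subset e\subset Q$.

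Fix an $\ell$-set $e\subset Q$ outside $E$. If $|f\setminus e|>3$, then $S_f\not\subset e$. If $|f\setminus e|$ is $1$, $2$ or $3$, then the ratio $\PP(S_f\subset e)/\PP(T_f\subset e)$ equals
$${3\over \ell-4},\qquad{6\over(\ell-4)(\ell-5)},\qquad{6\over(\ell-4)(\ell-5)(\ell-6)},$$
respectively. Each of these is at most $3/(\ell-4)$. So the blocks on $Q$ cover $e$ with weight at least
$$\omega\Big(1-\sum_f\PP(S_f\subset e)\Big)+{3\omega\over \ell-4}\sum_f\PP(T_f\subset e)\ge\omega.$$
There are $1/\omega$ choices of $Q\supset e$, so $e$ is covered with total weight at least $1$. The main blocks weigh ${N\choose \ell}/{k\choose \ell}$ in total, and the repair blocks weigh $3|E|/(\ell-4)$. Corollary~\ref{frac} finishes the proof. \qed

The second application deals with bounded $\ell$.

\begin{prop}\label{fixedell} If\/ $\ell\ge 3$ is fixed, then\/ $\limsup_{k\to\infty}\iota_{k,\ell}/\alpha_{k,\ell}\le 1$.
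\end{prop}

\pf Put $c_\ell=\inf_{m\ge\ell}m^{\ell-1}\alpha_{m+1,\ell}$. De Caen \cite{dC} proved that $\alpha_{m+1,\ell}\ge 1/{m\choose \ell-1}$, so $c_\ell>0$. Fix $m\ge\ell$, let $k$ be large, and put $u=\lfloor(k-1)/m\rfloor$. Split a set of $N=uN_0$ elements into $u$ equal parts. In each part take a smallest family of $\ell$-sets such that every $(m+1)$-subset of the part contains one of them. By the pigeonhole principle, the union $E$ of these families is a Tur\'an system for $k$-sets.

Define a random block as follows. Choose a uniformly random $\ell$-set in each part, and add $k-u\ell$ random further elements to obtain $Q$. From each chosen $\ell$-set that belongs to $E$ remove a random element, and let $I$ be the union of the $u$ resulting sets. Let $\cS$ consist of the singletons in $Q\setminus I$. They are admissible, and $I$ contains no member of $E$. So $(Q,\cS)$ is a block, and it covers all $\ell$-subsets of $I$.

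Let $e\notin E$ be an $\ell$-set. If $e$ has $j\ge 1$ elements in some part, then they all belong to $I$ with probability at least $N_0^{-j}/\ell$. Hence $\PP(e\subset I)\ge(\ell N_0)^{-\ell}$. Give the random block the weight $(\ell N_0)^\ell$. Any given $k$-set occurs as $Q$ with probability $O(N^{-k})$, so Corollary~\ref{frac} applies, and
$$\iota_{k,\ell}\le\alpha_{m+1,\ell}\,u^{1-\ell}+\ell!\,\ell^\ell u^{-\ell}.$$
Therefore $\limsup_k(k-1)^{\ell-1}\iota_{k,\ell}\le m^{\ell-1}\alpha_{m+1,\ell}$ for every $m\ge\ell$, and this upper limit is at most $c_\ell$. But $(k-1)^{\ell-1}\alpha_{k,\ell}\ge c_\ell$ by definition. \qed

{\noindent\bf Proof of Theorem~\ref{general}.} Write $\alpha=\alpha_{k,\ell}$ and $M={k\choose \ell}\ge k$. Theorem 5.1 of \cite{BKLT} states that
$$\gamma(G_{k,\ell})\ge\left(\alpha+{1-\alpha\over M-1}\right){n\choose \ell}+o(n^\ell).\eqno(8)$$
The coefficient is at least $(1-1/k)(\alpha+1/M)$, which gives the first inequality. The second is trivial.

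For the third, choose $\ell_0\ge 7$ with $3/(\ell_0-4)<\varepsilon$. If $\ell\ge\ell_0$, use Proposition~\ref{largeell}. For the finitely many values $3\le\ell<\ell_0$, use Proposition~\ref{fixedell}. Finally, $\alpha_{k,2}=1/(k-1)$ by Tur\'an's theorem, so Theorem~\ref{main} gives $\iota_{k,2}={k+1\over k-1}\,\alpha_{k,2}$. \qed

\section{Remarks}

\hskip 6.1mm {\bf 1.}$\enspace$By Theorems~\ref{bklt} and \ref{main}, for $k\ge 4$ we have
$$i(G_{k,2})-\gamma(G_{k,2})={2\over(k-1)^2(k+1)}\,n^2+o(n^2).$$
So the equality of the two parameters for $k=3$ is exceptional, and Theorem~\ref{general} would be false without the condition $k\ge k_0$.

{\bf 2.}$\enspace$Together with \cite{KLR}, Theorem~\ref{main} determines $s(n,K)$ asymptotically for every $K$ with $|K|\ge 2$, except when the two smallest elements are $2$ and $4$ and the largest element $p$ is at least $5$. In that case Section 2 still gives the upper bound ${5\over 18}n^2+o(n^2)$. This is smaller than the value in Conjecture~\ref{klr} for $p=5$, equal to it for $p=6$, and larger for $p\ge 7$. We do not know whether the better of the two constructions is always optimal.

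{\bf 3.}$\enspace$It is conjectured in \cite{BKLT} that (8) is tight for all fixed $k>\ell\ge 2$. This would require an asymptotically optimal Tur\'an system whose complement can be almost partitioned by $k$-sets containing exactly one member of the system. The system of three disjoint equal cliques, proposed there for $(k,\ell)=(7,3)$, does not have this property. A $7$-set containing exactly one of its triples meets the parts in $3$, $2$ and $2$ elements, so $12$ of its other $34$ triples meet all three parts. In the complement of the system the proportion of such triples is only $1/4$.

\end{document}
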